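\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\re}{Re}

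\title{Random partitions with determinantal marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lyons asked whether the determinantal measures of three complementary orthogonal subspaces of $\CC^E$ are the marginals of a random partition of $E$. We prove two results in this direction that hold for all such subspaces. First, for every point $x\in E$ there is a random partition into bases that satisfies all three marginal conditions exactly on the sets not containing $x$. Second, the three measures satisfy every linear inequality forced by such a partition whose slack is $\{0,1\}$-valued. The full question, which we do not settle, is shown to be equivalent to the same statement for slack in $\{0,1,2\}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the transfer current theorem of Burton and Pemantle~\cite{BP}, the probability that a uniform spanning tree contains a given set of edges is a principal minor of the orthogonal projection onto the cut space. The same rule attaches a \emph{determinantal measure} $\PP^H$ to any subspace $H\subset\CC^E$, where $E$ is a finite set. The sets of positive measure have $\dim H$ elements, and we call them the \emph{bases} of $H$.

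In~\cite{Lyons}, Lyons showed that relations between subspaces are reflected by their measures. The complement of a sample of $\PP^H$ is a sample of $\PP^{H^\perp}$, and if $H_1\subset H$ then the two measures can be sampled so that the first sample lies inside the second. He asked whether the difference of the two samples can be made determinantal as well, and repeated the question in~\cite{LyonsICM}.

\begin{question}[Question 10.1 in~\cite{Lyons}]\label{q:Lyons}
Let $H=H_1\oplus H_2$ be an orthogonal sum. Do there exist disjoint random sets with laws $\PP^{H_1}$ and $\PP^{H_2}$ whose union has law $\PP^H$?
\end{question}

Setting $H_3=H^\perp$ makes the problem symmetric: we look for a random partition $(B_1,B_2,B_3)$ of $E$ in which each $B_i$ has law $\PP^{H_i}$. We call this a \emph{determinantal partition}. It exists when one of the three subspaces has dimension at most one (see Section~10 of~\cite{Lyons}), and the general case is supported by numerical evidence~\cite{LyonsICM}.

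We do not answer Question~\ref{q:Lyons} in full. We prove two partial results, neither of which places any restriction on the dimensions or the relative position of the subspaces. The first produces a random partition for which all three marginals are correct away from one arbitrarily chosen point.

\begin{maintheorem}[Theorem~\ref{thm:avoid}]\label{thm:A}
Let $\CC^E=H_1\oplus H_2\oplus H_3$ be an orthogonal decomposition, and let $x\in E$. There is a random partition $(B_1,B_2,B_3)$ of $E$ such that each $B_i$ is a basis of $H_i$, and
$$
\PP(B_i=B)=\PP^{H_i}(B)\quad\text{for }i=1,2,3\text{ and all }B\subset E\setminus\{x\}.
$$
\end{maintheorem}

Taking for $x$ an auxiliary point, we find that any two of the marginals can be prescribed entirely. Thus Lyons's monotone coupling of $\PP^{H_1}$ and $\PP^{H_1\oplus H_2}$ can be chosen so that the added points always form a basis of $H_2$ (Corollary~\ref{cor:two}).

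Our second result concerns the dual problem. Call a partition of $E$ \emph{admissible} if its $i$-th part is a basis of $H_i$ for every $i$. A determinantal partition exists if and only if $\sum\EE^{H_i}f_i\geq0$ whenever the \emph{slack} $\sum f_i(B_i)$ is non-negative on all admissible partitions (Lemma~\ref{lem:duality}).

\begin{maintheorem}[Theorem~\ref{thm:square}]\label{thm:B}
Let $\CC^E=H_1\oplus\cdots\oplus H_r$ be an orthogonal decomposition, and let $f_1,\ldots,f_r$ be real functions on the subsets of $E$. If $\sum f_i(B_i)\in\{0,1\}$ for every admissible partition, then
$$
0\leq\sum_{i=1}^r\EE^{H_i}f_i\leq1.
$$
\end{maintheorem}

The functions $f_i$ need not be monotone. For example, for any weights $\la:E\to\RR$ and any real $s$ and $t$ we obtain the tail bound
\begin{equation}\label{eq:tail}
\PP^{H_1\oplus H_2}\big(\la(B)>s+t\big)\leq\PP^{H_1}\big(\la(B)>s\big)+\PP^{H_2}\big(\la(B)>t\big),\qquad \la(B)=\sum_{y\in B}\la(y).
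\end{equation}

In the last section we describe what remains. Question~\ref{q:Lyons} is equivalent to the lower bound of Theorem~\ref{thm:B} for slack in $\{0,1,2\}$ (Proposition~\ref{prop:three}). We also give a decomposition on six points that has a determinantal partition, but whose marginals can no longer be coupled after conditioning on the number of points in a subset (Example~\ref{ex:six}).

\subsection{Earlier work on couplings}
The monotone coupling is Theorem~6.2 of~\cite{Lyons}. It was extended to arbitrary ordered kernels by Borcea, Br\"and\'en and Liggett~\cite{BBL}, to invariant couplings on sofic groups by Lyons and Thom~\cite{LT}, and to random subspaces by Kassel and L\'evy~\cite{KL}. These results prescribe two marginals and make no assertion about the difference beyond its one-point probabilities. In the other direction, Drury~\cite{Drury} showed that the squared minors of all orders of a $4\times4$ unitary matrix need not come from a single random permutation. Hence for a decomposition into four lines one cannot always prescribe the laws of all unions of parts.

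\subsection{Methods}
Expanding a unitary determinant along blocks of columns gives complex weights on the admissible partitions that have the correct marginals. Both theorems extract positivity from these weights through norm estimates in the exterior algebra. Two of the steps are borrowed. Verifying Hall's condition by means of a contraction is an argument used by Aaronson~\cite{Aaronson} for hidden-variable theories. The observation that a two-valued slack is a square is central to the work of Gouveia, Parrilo and Thomas~\cite{GPT} on theta bodies. The new ingredients are the estimates themselves, namely Proposition~\ref{prop:norm} and Inequality~\eqref{eq:square}.

\section{Preliminaries}\label{sec:prelim}

We collect here the facts that we need about determinantal measures, exterior algebra, and couplings. Unless stated otherwise, $E$ is a finite ordered set with $n$ elements. All direct sums of subspaces are orthogonal, and inner products are linear in the first variable.

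\subsection{Determinantal measures}
We refer to~\cite{Lyons} for proofs. A \emph{kernel} is a Hermitian operator $Q$ on $\CC^E$ with $0\leq Q\leq I$. It determines a probability measure $\PP^Q$ on the subsets $B\subset E$ by
$$
\PP^Q(A\subset B)=\det(Q_{yz})_{y,z\in A},\qquad A\subset E.
$$
We denote the corresponding expectation by $\EE^Q$. If $B$ has law $\PP^Q$, then $E\setminus B$ has law $\PP^{I-Q}$. When $Q$ is the orthogonal projection onto $H$, we write $\PP^H$ and $\EE^H$.

The exterior algebra $\La\CC^E$ has an orthonormal basis consisting of the increasing products $e_B=\bigwedge_{y\in B}e_y$, and we write $\alpha=\sum\alpha(B)e_B$. For a set function $f$ we put $f\alpha=\sum f(B)\alpha(B)e_B$. If $\xi$ is the exterior product of an orthonormal basis of $H$, then
\begin{equation}\label{eq:born}
\PP^H(B)=|\xi(B)|^2.
\end{equation}

\begin{remark}\label{rem:dilation}
Statements about subspaces pass to kernels by Naimark's dilation. Let $Q_1+Q_2+Q_3=I$ be kernels. The map $v\mapsto(Q_1^{1/2}v,Q_2^{1/2}v,Q_3^{1/2}v)$ is an isometry from $\CC^E$ into $(\CC^E)^3$. Complete the images of the $e_y$ to an orthonormal basis indexed by a set $E'\supset E$. The three summands then form a decomposition $\CC^{E'}=H_1\oplus H_2\oplus H_3$, and the projection onto $H_i$ has $Q_i$ as its $E\times E$ block. Therefore, if $B$ has law $\PP^{H_i}$, then $B\cap E$ has law $\PP^{Q_i}$.
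\end{remark}

\subsection{Complex weights on partitions}\label{subsec:weights}
Fix a decomposition $\CC^E=H_1\oplus\cdots\oplus H_r$, and let $k_i=\dim H_i$. Define a multilinear form $T$ by
$$
\alpha_1\wedge\cdots\wedge\alpha_r=T(\alpha_1,\ldots,\alpha_r)\,e_E,\qquad\alpha_i\in\La^{k_i}\CC^E.
$$
Split $\{1,\ldots,n\}$ into consecutive blocks $I_1,\ldots,I_r$ of sizes $k_1,\ldots,k_r$, and choose an orthonormal basis $u_1,\ldots,u_n$ such that $H_i$ is spanned by the vectors indexed by $I_i$. After multiplying $u_1$ by a scalar of modulus one, we have $u_1\wedge\cdots\wedge u_n=e_E$. The increasing products $u_J$ form a second orthonormal basis of $\La\CC^E$. The number $T(u_{J_1},\ldots,u_{J_r})$ is $\pm1$ if the $J_i$ are disjoint, and zero otherwise. We set $\xi_i=u_{I_i}$, so that $T(\xi_1,\ldots,\xi_r)=1$.

Let $T_i(\alpha)$ be the value of $T$ with $\alpha$ in position $i$ and $\xi_l$ in each other position $l$. For $i\neq j$, define $T_{ij}(\alpha,\beta)$ in the same way, with $\alpha$ in position $i$ and $\beta$ in position $j$. Let $p_{ij}=p_{ji}$ be the orthogonal projection of $\La\CC^E$ onto $\La(H_i\oplus H_j)$.

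\begin{lemma}\label{lem:T}
Let $\alpha\in\La^{k_i}\CC^E$ and $\beta\in\La^{k_j}\CC^E$, where $i\neq j$.
\begin{enumerate}
\item $T_i(\alpha)=\langle\alpha,\xi_i\rangle$.
\item $|T_{ij}(\alpha,\beta)|\leq\|p_{ij}\alpha\|\,\|p_{ij}\beta\|$.
\item If $\langle\alpha,\xi_i\rangle=0$, then $\sum_{l\neq i}\|p_{il}\alpha\|^2\leq\|\alpha\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha=\sum\alpha_Ju_J$ and $\beta=\sum\beta_Ju_J$. Only $J=I_i$ contributes to $T_i(\alpha)$, which gives (1). Similarly,
$$
T_{ij}(\alpha,\beta)=\sum_{J\subset I_i\cup I_j,\ |J|=k_i}\pm\,\alpha_J\,\beta_{(I_i\cup I_j)\setminus J},
$$
and (2) follows from the Cauchy--Schwarz inequality. For (3), note that $\alpha_{I_i}=0$. Any other set $J$ with $k_i$ elements has an element outside $I_i$, so it is contained in $I_i\cup I_l$ for at most one $l\neq i$.
\end{proof}

\begin{definition}
The \emph{weight} of a partition $\pi=(B_1,\ldots,B_r)$ of $E$ with $|B_i|=k_i$ is the complex number
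$$
c(\pi)=T(e_{B_1},\ldots,e_{B_r})\,\xi_1(B_1)\cdots\xi_r(B_r).
$$
\end{definition}

By~\eqref{eq:born}, the weight is nonzero exactly on the admissible partitions. For set functions $f_1,\ldots,f_r$, multilinearity gives
\begin{equation}\label{eq:expand}
\sum_\pi c(\pi)f_1(B_1)\cdots f_r(B_r)=T(f_1\xi_1,\ldots,f_r\xi_r).
\end{equation}
In particular, by part (1) of Lemma~\ref{lem:T},
\begin{equation}\label{eq:marginal}
\sum_\pi c(\pi)f(B_i)=\langle f\xi_i,\xi_i\rangle=\EE^{H_i}f.
\end{equation}
Hence the weights sum to one and have the marginals that we want, although they need not be positive.

\subsection{Couplings and duality}
We use the following weighted form of Hall's theorem, which is the finite case of Strassen's theorem~\cite{Strassen}. Let $p$ be a non-negative weight on a finite set $X$, and let $R\subset X\times X$. For $\calA\subset X$, let $N(\calA)$ be the set of $v'$ such that $(v,v')\in R$ for some $v\in\calA$. If
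\begin{equation}\label{eq:Hall}
p(\calA)\leq p(N(\calA))\quad\text{for all }\calA\subset X,
\end{equation}
then there is a non-negative matrix supported on $R$ whose row sums and column sums are both given by $p$.

A real function $F$ on the admissible partitions is \emph{separable} if it has the form $F(\pi)=\sum f_i(B_i)$ with real $f_i$. Constant functions are separable.

\begin{lemma}\label{lem:duality}
A random partition with marginals $\PP^{H_1},\ldots,\PP^{H_r}$ exists if and only if $\sum\EE^{H_i}f_i\geq0$ for every non-negative separable function $\sum f_i(B_i)$.
\end{lemma}

\begin{proof}
Such a random partition is almost surely admissible. It therefore exists if and only if the vector $(\PP^{H_1},\ldots,\PP^{H_r})$ is a convex combination of the vectors of point masses $(\delta_{B_1},\ldots,\delta_{B_r})$ of the admissible partitions. The claim now follows from the separating hyperplane theorem.
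\end{proof}

\section{Determinantal marginals away from a point}

In this section $r=3$, and we prove Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:avoid}
Let $\CC^E=H_1\oplus H_2\oplus H_3$ and let $x\in E$. There is a random admissible partition $(B_1,B_2,B_3)$ such that $\PP(B_i=B)=\PP^{H_i}(B)$ for $i=1,2,3$ and all $B\subset E\setminus\{x\}$.
\end{theorem}

If some $H_i$ is zero, then complementation gives a determinantal partition, so we assume that all $k_i\geq1$. Every partition has exactly two parts that miss $x$, and these determine the third. We can therefore view the admissible partitions as the edges of a graph, and the theorem asks for edge weights with prescribed sums at the vertices. We find them by bounding the norm of a weighted adjacency matrix of this graph.

Write $\xi_i=\xi_i^++\xi_i^-$, where $\xi_i^+$ consists of the terms $\xi_i(B)e_B$ with $x\in B$. Let
$$
V=\bigoplus_{i=1}^3\La^{k_i}\CC^{E\setminus\{x\}},\qquad\zeta=(\xi_1^-,\xi_2^-,\xi_3^-)\in V,
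$$
and define a bilinear form on $V$ by
$$
M(\alpha,\beta)=\sum_{i\neq j}T_{ij}(\alpha_i,\beta_j),
$$
where the sum is over ordered pairs. Neither $\alpha_i$ nor $\beta_j$ involves $e_x$, so the remaining argument $\xi_l$ of $T_{ij}(\alpha_i,\beta_j)$ may be replaced by $\xi_l^+$.

\begin{proposition}\label{prop:norm}
For all $\alpha,\beta\in V$ we have $|M(\alpha,\beta)|\leq\|\alpha\|\,\|\beta\|$.
\end{proposition}

We postpone the proof of the proposition until the end of the section.

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
We first show that
\begin{equation}\label{eq:fixed}
M(\alpha,\zeta)=\langle\alpha,\zeta\rangle\quad\text{for all }\alpha\in V.
\end{equation}
It is enough to treat one component of $\alpha$ at a time, and we take $\alpha=(\alpha_1,0,0)$, the other two cases being identical. Then
$$
M(\alpha,\zeta)=T(\alpha_1,\xi_2^-,\xi_3^+)+T(\alpha_1,\xi_2^+,\xi_3^-).
$$
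The terms $T(\alpha_1,\xi_2^+,\xi_3^+)$ and $T(\alpha_1,\xi_2^-,\xi_3^-)$ vanish, because $e_x$ occurs twice in the first and never in the second. Hence $M(\alpha,\zeta)=T_1(\alpha_1)=\langle\alpha_1,\xi_1\rangle=\langle\alpha_1,\xi_1^-\rangle$ by Lemma~\ref{lem:T}, as claimed.

Let $X$ be the set of pairs $(i,B)$ with $B\subset E\setminus\{x\}$ and $|B|=k_i$. This set indexes the standard orthonormal basis of $V$. Give it the weight $p(i,B)=\PP^{H_i}(B)=|\zeta(i,B)|^2$. The projections onto the $H_i$ sum to the identity, so $\sum_i\PP^{H_i}(x\in B)=1$ and $p(X)=2$. For each admissible partition, join by an edge the two elements of $X$ given by its parts that miss $x$. This defines a simple graph whose edges are in bijection with the admissible partitions. Let $R$ be its adjacency relation.

For $\calA\subset X$, let $\zeta_\calA$ be obtained from $\zeta$ by setting the coordinates outside $\calA$ to zero. By the definition of $M$, the number $M(\zeta_{\{v\}},\zeta_{\{v'\}})$ is equal to $c(\pi)$ if $v$ and $v'$ are joined by the edge $\pi$, and is zero if they are not adjacent. Combining this with~\eqref{eq:fixed} and Proposition~\ref{prop:norm}, we obtain
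$$
p(\calA)=M(\zeta_\calA,\zeta)=M(\zeta_\calA,\zeta_{N(\calA)})\leq\sqrt{p(\calA)\,p(N(\calA))}.
$$
Thus~\eqref{eq:Hall} holds, and there is a non-negative matrix $m$ supported on $R$ with row and column sums $p$. Assign to the edge $\{v,v'\}$ the mass $\frac12\big(m(v,v')+m(v',v)\big)$. The edges at a vertex $v$ have total mass $p(v)$, and all the edges together have mass $p(X)/2=1$. These masses are the law of the required random partition.
\end{proof}

\begin{corollary}\label{cor:two}
For any two of the three subspaces, there is a random admissible partition whose corresponding two parts have their determinantal laws. In particular, there are random sets $B\subset B'$ with laws $\PP^{H_1}$ and $\PP^{H_1\oplus H_2}$ such that $B'\setminus B$ is always a basis of $H_2$.
\end{corollary}

\begin{proof}
By symmetry we may take the two subspaces to be $H_1$ and $H_3$. Adjoin a new point $x$ to $E$, and replace $H_2$ by $H_2\oplus\CC e_x$. The bases of $H_1$ and $H_3$ are unchanged, while those of the new middle summand are the bases of $H_2$ with $x$ added. Apply Theorem~\ref{thm:avoid}, delete $x$, and set $B=B_1$ and $B'=E\setminus B_3$.
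\end{proof}

The remaining part automatically has the correct one-point probabilities. When its subspace is a line, this recovers the known case of Question~\ref{q:Lyons}.

\begin{corollary}
Let $E$ be finite or countable, let $Q_1+Q_2+Q_3=I$ be kernels on $\ell^2(E)$, and let $x\in E$. There is a random partition $(B_1,B_2,B_3)$ of $E$ such that, for each $i$, the law of $B_i$ agrees with $\PP^{Q_i}$ on $\{B:x\notin B\}$.
\end{corollary}

\begin{proof}
For finite $E$, apply Theorem~\ref{thm:avoid} to the dilation of Remark~\ref{rem:dilation} and intersect the parts with $E$. For countable $E$, do this on an increasing sequence of finite sets that contain $x$ and exhaust $E$, and extend the partitions arbitrarily. The space of partitions of $E$ is compact, and any weak limit point has the required probabilities on cylinder events.
\end{proof}

\begin{example}
Let $G$ be a graph cellularly embedded in a closed connected orientable surface of genus $g$, and let $E$ be its set of edges, each with a chosen orientation. Let $H_1$ be the cut space, $H_2$ the span of the face boundaries, and $H_3$ the $2g$-dimensional space of harmonic $1$-forms. The measures $\PP^{H_1}$ and $\PP^{H_2}$ are the uniform spanning tree measures of $G$ and of its dual. By Corollary~\ref{cor:two}, the two trees can be sampled so that they do not cross, and so that every harmonic form is determined by its values on the $2g$ edges that neither tree uses.
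\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
Write $e_x=a_1z_1+a_2z_2+a_3z_3$, where $z_i\in H_i$ is a unit vector and $a_i\geq0$. Then $a_1^2+a_2^2+a_3^2=1$. Choose an orthonormal basis $K_i$ of the orthogonal complement of $z_i$ in $H_i$, and an orthonormal basis $\{s,t\}$ of the orthogonal complement of $e_x$ in $Z=\Span(z_1,z_2,z_3)$. Then
$$
K=K_1\cup K_2\cup K_3\cup\{s,t\},\qquad|K_i|=k_i-1,
$$
is an orthonormal basis of $\CC^{E\setminus\{x\}}$. We have $\xi_i=\omega_i\wedge z_i$, where $\omega_i$ is the exterior product of $K_i$ times a scalar of modulus one. Since $\langle z_i,e_x\rangle=a_i$, it follows that
$$
\xi_i^+=a_i\,\omega_i\wedge e_x.
$$

The exterior products of subsets of $K$ give an orthonormal basis of $V$, indexed by the pairs $(i,J)$ with $J\subset K$ and $|J|=k_i$. We must show that the matrix of $M$ in this basis has operator norm at most one. For $\{i,j,l\}=\{1,2,3\}$, call $(i,J)$ and $(j,J')$ \emph{partners} if $J$ and $J'$ partition $K_i\cup K_j\cup\{s,t\}$. The matrix entry of such a pair has modulus $a_l$, and all other entries vanish. The matrix is therefore block diagonal, with one block for each connected component of the partner relation.

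A pair $(i,J)$ has at most one partner for each $j\neq i$. It has two partners if and only if $J\subset K_i\cup\{s,t\}$, and in this case $J$ omits exactly one element of $K_i\cup\{s,t\}$. This leaves three kinds of components.

\medskip\noindent\textbf{Components in which no pair has two partners.}
Such a component has one or two elements. Its block is either zero or has norm $a_l\leq1$ for some $l$.

\medskip\noindent\textbf{The omitted element lies in $K_i$.}
Here $J=(K_i\setminus\{z\})\cup\{s,t\}$ with $z\in K_i$. The partners of $(i,J)$ are $(j,K_j\cup\{z\})$ and $(l,K_l\cup\{z\})$. Neither has a second partner, since $z\in K_i$. The component is a path with three vertices, and its block has norm $\sqrt{a_j^2+a_l^2}\leq1$.

\medskip\noindent\textbf{The omitted element is $s$ or $t$.}
The six pairs $(i,K_i\cup\{s\})$ and $(i,K_i\cup\{t\})$ form a single component. It spans the space of vectors $(\omega_i\wedge y_i)_i$ with $y_i\in\Span(s,t)$. For this block the signs of the entries matter. There is a constant $\kappa$ of modulus one such that
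$$
T(\omega_1\wedge v_1,\omega_2\wedge v_2,\omega_3\wedge v_3)=\kappa\det(v_1,v_2,v_3)\quad\text{for all }v_1,v_2,v_3\in Z,
$$
where the determinant is taken in the basis $s,t,e_x$. Therefore
$$
M\big((\omega_i\wedge y_i)_i,(\omega_i\wedge y'_i)_i\big)=\kappa\sum_{\{i,j,l\}=\{1,2,3\}}\sgn(i,j,l)\,a_l\,\det(y_i,y'_j,e_x).
$$
In the orthonormal basis $\omega_i\wedge s$, $\omega_i\wedge t$, this form has the matrix
$$
\kappa\begin{pmatrix}0&a_3&-a_2\\-a_3&0&a_1\\a_2&-a_1&0\end{pmatrix}\otimes\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
The first factor is the matrix of the cross product with a unit vector, and the second is orthogonal. Both have norm one, hence so does the block.
\end{proof}

\section{Inequalities with two-valued slack}

We now allow any number $r$ of summands and prove Theorem~\ref{thm:B}. For a real function $G$ on the admissible partitions, define
$$
\calL(G)=\re\sum_\pi c(\pi)G(\pi).
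$$
By~\eqref{eq:marginal} we have $\calL(1)=1$, and $\calL(F)=\sum\EE^{H_i}f_i$ for a separable function $F=\sum f_i(B_i)$. The next theorem shows that the variance of a separable function with respect to $\calL$ is non-negative, as it would be for a probability measure.

\begin{theorem}\label{thm:square}
Every separable function $F$ satisfies
\begin{equation}\label{eq:square}
\calL(F^2)\geq\calL(F)^2.
\end{equation}
In particular, if $F$ takes only the values $0$ and $1$, then $0\leq\calL(F)\leq1$.
\end{theorem}

\begin{proof}
Adding a constant to $F$ does not change $\calL(F^2)-\calL(F)^2$, so we may assume that $\EE^{H_i}f_i=0$ for all $i$. Then $\calL(F)=0$, and the vector $\alpha_i=f_i\xi_i$ is orthogonal to $\xi_i$. Expanding the square and using~\eqref{eq:expand} and~\eqref{eq:marginal}, we find that
$$
\calL(F^2)=\sum_i\|\alpha_i\|^2+2\sum_{i<j}\re T_{ij}(\alpha_i,\alpha_j).
$$
We bound the first sum by part (3) of Lemma~\ref{lem:T}, and the second by part (2). This gives
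$$
\calL(F^2)\geq\sum_{i<j}\big(\|p_{ij}\alpha_i\|-\|p_{ij}\alpha_j\|\big)^2\geq0,
$$
which proves~\eqref{eq:square}. If $F$ is $\{0,1\}$-valued, then $F^2=F$, and~\eqref{eq:square} becomes $\calL(F)\geq\calL(F)^2$.
\end{proof}

\begin{corollary}\label{cor:linear}
Let $Q_1$, $Q_2$ and $Q=Q_1+Q_2$ be kernels on $\CC^E$, and let $\la:E\to\RR$. Let $X_1$, $X_2$ and $X$ have the laws of $\la(B)$ under $\PP^{Q_1}$, $\PP^{Q_2}$ and $\PP^Q$, respectively.
\begin{enumerate}
\item $\PP(X>s+t)\leq\PP(X_1>s)+\PP(X_2>t)$ for all real $s$ and $t$.
\item $\EE\lceil X\rceil\leq\EE\lceil X_1\rceil+\EE\lceil X_2\rceil$.
\item If $f,g,h$ are real polynomials of degree at most four such that $h(a+b)\leq f(a)+g(b)$ for all real $a$ and $b$, then $\EE h(X)\leq\EE f(X_1)+\EE g(X_2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Dilate $Q_1$, $Q_2$ and $I-Q$ as in Remark~\ref{rem:dilation}, and extend $\la$ by zero to $E'$. For an admissible partition put $a=\la(B_1)$ and $b=\la(B_2)$. Then $a+b=\la(E'\setminus B_3)$ depends only on $B_3$. Hence for any real functions $f,g,h$ the function $F=f(a)+g(b)-h(a+b)$ is separable, and
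$$
\calL(F)=\EE f(X_1)+\EE g(X_2)-\EE h(X).
$$
The functions $\mathbf 1_{a>s}+\mathbf 1_{b>t}-\mathbf 1_{a+b>s+t}$ and $\lceil a\rceil+\lceil b\rceil-\lceil a+b\rceil$ take only the values $0$ and $1$, which proves (1) and (2).

In (3), the function $F$ is a non-negative polynomial of degree at most four in $a$ and $b$. By Hilbert's theorem~\cite{Hilbert}, every such polynomial in two variables is a sum of squares of polynomials of degree at most two. The latter are separable, because $2ab=(a+b)^2-a^2-b^2$. Therefore $\calL(F)\geq0$ by~\eqref{eq:square}.
\end{proof}

Part (1), applied to projections, is Inequality~\eqref{eq:tail}.

\section{The remaining inequalities}

We conclude by measuring the distance between Theorem~\ref{thm:B} and Question~\ref{q:Lyons}. It turns out that allowing one more value of the slack already gives the general problem.

\begin{proposition}\label{prop:three}
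The following are equivalent.
\begin{enumerate}
\item Every decomposition $\CC^E=H_1\oplus H_2\oplus H_3$, for every finite set $E$, has a determinantal partition.
\item For every such decomposition, $\calL(F)\geq0$ for all separable functions $F$ with values in $\{0,1,2\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:duality}, (1) implies (2). Conversely, suppose that (1) fails for some decomposition. The same lemma gives a non-negative separable function $\sum f_i(B_i)$ with $\sum\EE^{H_i}f_i=-3\varepsilon<0$. Consider the decomposition of $(\CC^E)^N$ into the subspaces $H_i^{\oplus N}$. A sample of the $i$-th determinantal measure is a sequence $(B^1,\ldots,B^N)$ of independent samples of $\PP^{H_i}$. Let $\calA_i$ be the event
$$
\frac1N\sum_{m=1}^Nf_i(B^m)\geq\EE^{H_i}f_i+\varepsilon.
$$
An admissible partition for the new decomposition is a sequence of $N$ admissible partitions of $E$, so its three averages have non-negative sum. The three thresholds sum to zero, hence at least one of the events $\calA_i$ occurs. Thus the separable function $F=\sum_i\mathbf 1_{\calA_i}(B_i)-1$ takes values in $\{0,1,2\}$. By the law of large numbers, $\calL(F)\to-1$ as $N\to\infty$, so (2) fails.
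\end{proof}

One might try to construct a determinantal partition by first sampling the number of points of each part in a subset $S$, and then coupling the three conditional measures. This can fail even when $H_3$ splits along $S$. The following example is modelled on the Bell experiment of Yurke and Stoler~\cite{YS}, in which an entangled state is obtained from independent particles by conditioning on particle numbers.

\begin{example}\label{ex:six}
Let $E=S\sqcup S'$, where $S=\{y_j\}$ and $S'=\{y'_j\}$ are indexed by $j\in\ZZ/3\ZZ$. Define angles $\theta(y_j)=2\pi j/3$ and $\theta(y'_j)=2\pi j/3+\pi/4$, and let $\sigma$ be $1$ on $S$ and $-1$ on $S'$. The planes
$$
H_1=\Span(\cos\theta,\sin\theta),\qquad H_2=\Span(\sigma\cos\theta,\sigma\sin\theta),\qquad H_3=\Span(1,\sigma)
$$
are mutually orthogonal. Both $\PP^{H_1}$ and $\PP^{H_2}$ give the pair $\{y,z\}$ probability $\frac19\sin^2(\theta(y)-\theta(z))$, which equals $\frac1{12}$ if the pair lies in $S$ or in $S'$. The measure $\PP^{H_3}$ is uniform on the nine \emph{mixed} pairs $\{y_j,y'_{j+d}\}$. We call $d\in\ZZ/3\ZZ$ the \emph{offset} of such a pair. Under $\PP^{H_1}$ or $\PP^{H_2}$, a pair is mixed with probability $\frac12$, and in that case its offset has the conditional law
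$$
\rho(0)=\frac13,\qquad\rho(1)=\frac13-\frac{\sqrt3}6,\qquad\rho(2)=\frac13+\frac{\sqrt3}6.
$$

We claim that the three measures, each conditioned on being mixed, are not the marginals of a random partition. In a partition into three mixed pairs, the offsets $d_1,d_2,d_3$ sum to zero modulo $3$, so they are either all equal or all distinct. Let $N_d$ be the number of indices $i$ with $d_i=d$. In both cases the function
$$
F=\mathbf 1_{d_3=2}-\frac{N_2-N_1}3
$$
is equal to $0$ or $1$. However, its expectation under the conditioned marginals would be
$$
\frac13-\frac23\big(\rho(2)-\rho(1)\big)=\frac{3-2\sqrt3}9<0.
$$
This proves the claim, and shows that Theorem~\ref{thm:B} does not extend to conditioned determinantal measures.

Nevertheless, a determinantal partition exists. With probability $\frac12$, choose $d$ with law $\rho$, and distribute the three pairs of offset $d$ among $B_1,B_2,B_3$ in uniformly random order. Otherwise, choose $d$ with probability $\frac23-\rho(d)$, and let $B_3$ be a uniform pair of offset $d$. Then give $S\setminus B_3$ to one of $B_1$ and $B_2$, chosen by a fair coin, and $S'\setminus B_3$ to the other. A mixed pair of offset $d$ is equal to $B_1$ with probability $\rho(d)/6$, and a pair inside $S$ or $S'$ is equal to $B_1$ with probability $\frac1{12}$. The same holds for $B_2$, while $B_3$ is uniform on the mixed pairs. These are the three determinantal laws.
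\end{example}

\end{document}
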